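\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{On non-abelian $\ell$-towers of multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
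We prove exact formulas for the $\ell$-adic valuation of the number $\kappa_n$ of spanning trees in towers of multigraphs whose Galois group is a uniform pro-$\ell$ group, not necessarily abelian. Over a given base, and for every prime $\ell$ above an explicit bound, one formula holds at all layers of all such towers, and the first layer determines it. Over a bouquet with $t$ loops, it suffices that $\ell$ be odd and larger than $t$. For arbitrary $\ell$, we obtain a formula under a condition that can be tested at a finite layer; this contains Valli\`eres's theorem on abelian $\ell$-towers of bouquets. Unlike in the abelian case, some condition is necessary: we construct two-dimensional towers with $\ord_\ell(\kappa_n)=\ell^{(3/2+o(1))n}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\ell$ be a prime number. By a theorem of Iwasawa \cite{Iw}, the exponent of $\ell$ in the class number of the $n$-th layer of a $\Z_\ell$-extension of number fields equals $\mu\ell^n+\lambda n+\nu$ once $n$ is large. Valli\`eres found that spanning trees obey the same law. Given a tower of connected multigraphs
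$$X=X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\ldots\longleftarrow X_n\longleftarrow\ldots,$$
we write $\kappa_n$ for the number of spanning trees of $X_n$.

\begin{theorem}[{Valli\`eres \cite[Theorem 5.6]{Va}}]\label{vallieres}
In a $\Z_\ell$-tower over a bouquet defined by integer voltages, there are constants $\mu,\lambda,\nu$ with $\ord_\ell(\kappa_n)=\mu\ell^n+\lambda n+\nu$ for all large $n$.
\end{theorem}

The restrictions on the voltages and on the base were removed by McGown and Valli\`eres \cite{MV2,MV3} and by Gonet \cite{Go}. The next step was to raise the dimension, using Monsky's work on power series in several variables \cite{Mo}.

\begin{theorem}[DuBose--Valli\`eres \cite{DV}, Kleine--M\"uller \cite{KM1}]\label{abelian}
In a $\Z_\ell^d$-tower, there is a polynomial $P$ with rational coefficients such that $\ord_\ell(\kappa_n)=P(\ell^n,n)$ for all large $n$.
\end{theorem}

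This remains true for branched towers, by Gambheera and Valli\`eres \cite{GV} when $d=1$ and by Kataoka \cite{Ka} in general. All of these results require an abelian Galois group. Towers whose Galois group is a uniform pro-$\ell$ group were studied by Kleine and M\"uller \cite{KM2}, who proved a main conjecture for them. For number fields, Perbet \cite{Pe} estimated the $\ell^n$-torsion of the class groups in such towers, and Lei \cite{Le} and Liang and Lim \cite{LL} treated the full $\ell$-class group for some semidirect products; these estimates all have error terms. We know of no earlier exact formula for $\ord_\ell(\kappa_n)$ when the Galois group is a non-abelian uniform group.

Does Theorem \ref{abelian} hold for such groups? We show that it does for all but finitely many $\ell$ once the base is fixed, and that it fails in general. Let the Galois group be uniform of dimension $d$, and put
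$$s_d(n)=1+\ell^{d-1}+\ell^{2(d-1)}+\ldots+\ell^{(n-1)(d-1)},\qquad s_d(0)=0.$$
\begin{enumerate}
\item If $\ell>\prod_{w\in V_X}2\val_X(w)$, or if $X$ is a bouquet with fewer than $\ell$ loops and $\ell$ is odd, then \emph{every} uniform tower over $X$ satisfies
$$\ord_\ell(\kappa_n/\kappa_0)=\big(\ord_\ell(\kappa_1/\kappa_0)+d\big)\,s_d(n)-dn\qquad\text{for all } n\ge0.$$
See Theorem \ref{main} and Corollary \ref{large}.
\item For every $\ell$, a condition on one finite layer implies that
$$\ord_\ell(\kappa_n)=\mu\ell^{dn}+\lambda s_d(n)-dn+\nu$$
for all large $n$. See Theorem \ref{general}. Theorem \ref{vallieres} is contained in the case $d=1$ of Corollary \ref{aniso}.
\item For every odd $\ell$, there are towers with group $\Z_\ell\rtimes\Z_\ell$ over a multigraph with two vertices for which $\ord_\ell(\kappa_n)=\ell^{(3/2+o(1))n}$. See Theorem \ref{counter}.
\end{enumerate}
We do not treat branched towers, and we do not characterize the towers that have a polynomial formula when $\ell$ is small.

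As in \cite{Va}, we factor $\kappa_n$ into special values of Artin--Ihara $L$-functions. The new difficulty is that these values are determinants of unbounded size, so they are not the values of a single power series. We handle them by showing that, on a suitable lattice, an irreducible representation of a uniform group is congruent to a scalar one.

The paper is arranged as follows. Notation and standard facts are in \S\ref{pre}, and the factorization of $\kappa_n$ is in \S\ref{number}. We construct the lattices in \S\ref{lattices} and use them in \S\ref{eigen} and \S\ref{dets} to compute valuations of determinants. The three results above are proved in \S\ref{main_1}, \S\ref{main_2} and \S\ref{main_3}, and \S\ref{examples} contains examples.

\section{Preliminaries}\label{pre}
\subsection{$\ell$-adic numbers}
Let $v$ be the valuation of $\Qb$ with $v(\ell)=1$, let $\OO$ be its valuation ring, and let $\mm$ be the maximal ideal of $\OO$. A root of unity $\xi$ of order $\ell^j>1$ satisfies $v(\xi-1)=1/\varphi(\ell^j)$. Since $\OO/\mm$ is infinite, every Laurent polynomial $P(x)=\sum c_jx^j$ over $\Qb$ satisfies
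\begin{equation}\label{gauss}
\min_{v(x)=s}v(P(x))=\min_j\,(v(c_j)+js)\qquad(s\in\mathbb{Q}).
\end{equation}
Representations are taken over $\Qb$. A lattice in a finite-dimensional $\Qb$-vector space is a finitely generated $\OO$-submodule that spans it. As $\OO$ is a valuation ring, lattices are free and matrices over $\OO$ have a Smith normal form.

\subsection{Uniform groups}
A finitely generated pro-$\ell$ group $G$ is uniform if it is torsion-free and $G/\overline{G^\ell}$ is abelian ($G/\overline{G^4}$ if $\ell=2$). Examples are $\Z_\ell^d$ and, for odd $\ell$, the kernel of ${\rm SL}_k(\Z_\ell)\to{\rm SL}_k(\F_\ell)$. Every compact $\ell$-adic Lie group has an open normal uniform subgroup.

Throughout, $G$ is uniform of dimension $d\ge1$, and $G_n=\{g^{\ell^n}\mid g\in G\}$. We use the following facts; see \cite[Proposition 1.16, Theorems 3.6, 4.5 and 7.24]{DDMS}.
\begin{enumerate}
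\item[(U1)] Each $G_n$ is an open normal subgroup, and $G_n/G_{n+1}\simeq(\Z/\ell\Z)^d$.
\item[(U2)] $[G_i,G_j]\subseteq G_{i+j+1}$.
\item[(U3)] The map $g\mapsto g^{\ell^e}$ induces isomorphisms $G_i/G_{i+1}\to G_{i+e}/G_{i+e+1}$.
\item[(U4)] Let $\fa$ be the maximal ideal of $\F_\ell[[G]]$, and let $g_1,\ldots,g_d$ lift a basis of $G/G_1$. Then $\bigoplus_j\fa^j/\fa^{j+1}$ is the polynomial ring $\F_\ell[T_1,\ldots,T_d]$, where $T_i$ is the class of $g_i-1$.
\end{enumerate}
If $i\ge m\ge1$, then $G_i/G_{i+m+1}$ is abelian by (U2). The $\ell$-th power map therefore induces a surjective morphism $G_i/G_{i+m}\to G_{i+1}/G_{i+m+1}$ between groups of equal order. Iterating, we get:
\begin{enumerate}
\item[(U5)] For $m\ge1$, the map $g\mapsto g^{\ell^e}$ induces an isomorphism $G_m/G_{2m}\to G_{m+e}/G_{2m+e}$.
\end{enumerate}

An irreducible representation of $G$ has \emph{level} $n\ge1$ if it is trivial on $G_n$ but not on $G_{n-1}$. We also recall that if $Z$ is a central subgroup of a finite group $P$ and $\psi$ is a character of $Z$, then
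\begin{equation}\label{count}
\sum_\rho(\dim\rho)^2=[P:Z],
\end{equation}
where $\rho$ runs over the irreducible representations of $P$ on which $Z$ acts by $\psi$. On a group ring, $*$ denotes the linear map with $g^*=g^{-1}$. On matrices over a group ring, it is combined with transposition.

\subsection{Graph theory}
Let $X$ be a finite connected multigraph with vertex set $V_X$, and let $r=|V_X|$. The cokernel of its Laplacian is $\Pic(X)\simeq\Z\oplus\Pic^\circ(X)$, where $\Pic^\circ(X)$ is finite and its order is the number $\kappa_X$ of spanning trees. We put
$$m(X)=\dim_{\F_\ell}\Pic(X)/\ell\Pic(X),$$
which is one more than the $\ell$-rank of $\Pic^\circ(X)$. The bouquet with $t$ loops is denoted by $B_t$.

A voltage assignment is a function $\alpha$ from the directed edges of $X$ to $G$ which takes inverse values on opposite edges. For an open subgroup $K$ of $G$, let $X_K$ be the cover of $X$ with vertex set $V_X\times K\backslash G$ in which each directed edge $e$ from $w$ to $w'$ lifts to edges from $(w,Kg)$ to $(w',Kg\alpha(e))$.

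\begin{definition}
If all the multigraphs $X_n=X_{G_n}$ are connected, we say that they form a \emph{$G$-tower}, or a \emph{uniform $\ell$-tower of dimension $d$}, over $X$.
\end{definition}

In this case $X_n/X$ is Galois with group $G/G_n$. Every compatible system of Galois covers with these groups arises in this way. Over a bouquet, the $X_n$ are Cayley--Serre multigraphs of the groups $G/G_n$.

\section{The number of spanning trees in uniform $\ell$-towers}\label{number}
Fix a $G$-tower over $X$. Its Laplacian is the matrix $\Delta\in M_r(\Z[G])$ with entries
$$\Delta_{w,w'}=\delta_{w,w'}\val_X(w)-\sum_{e\colon w\to w'}\alpha(e).$$
We have $\Delta^*=\Delta$. The integer-valued functions on $K\backslash G$, under right translation, form a $G$-module isomorphic to $\Z[G/K]$. Hence the Laplacian of $X_K$ is given by the action of $\Delta$ on $\Z[G/K]^r$.

For a representation $\rho$ of $G$, put $h_X(1,\rho)=\det\rho(\Delta)$. This is the value at $u=1$ of the three-term determinant of the Artin--Ihara $L$-function of $\rho$; see \cite[Theorem 18.15]{Te}. The Laplacian of a connected multigraph $Y$ has $0$ as a simple eigenvalue, and by the matrix-tree theorem the product of the other eigenvalues is $|V_Y|\kappa_Y$. Decomposing the regular representation of $G/G_n$ gives the well-known formula
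\begin{equation}\label{product}
\ell^{dn}\kappa_n=\kappa_0\prod_{\rho\ne1}h_X(1,\rho)^{\dim\rho},
\end{equation}
where $\rho$ runs over the non-trivial irreducible representations of $G/G_n$. Thus, for $n\ge1$,
\begin{equation}\label{increment}
\ord_\ell(\kappa_n)-\ord_\ell(\kappa_{n-1})+d=\sum_{\rho\text{ of level }n}\dim\rho\cdot v(h_X(1,\rho)).
\end{equation}

\section{A few lemmas about representations of uniform groups}
\subsection{Lattices}\label{lattices}
The first lemma is in the spirit of the filtrations of Lazard \cite{La} and the norms of Schneider and Teitelbaum \cite{ST} on group algebras, but we prove it directly.

\begin{lemma}\label{lattice}
Let $V$ be a $\Qb$-vector space of finite dimension $N$, let $U\subseteq{\rm GL}(V)$ be a finite $\ell$-group, and let $\varpi\in\OO$ satisfy $0<v(\varpi)\le1$. Assume that:
\begin{enumerate}
\item all eigenvalues of elements of $U$ lie in $1+\varpi\OO$;
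\item each commutator of two elements of $U$ has the form $\xi y^k$, where $\xi\in1+\varpi^2\OO$, $y\in U$, and $k\ge3$ is a power of $\ell$.
\end{enumerate}
Then $V$ contains a lattice $L$ such that $(u-1)L\subseteq\varpi L$ for all $u\in U$.
\end{lemma}
\begin{proof}
We may assume that $U\ne1$. Let $R$ be the $\OO$-span of $U$ in ${\rm End}(V)$, and let $I$ be the ideal of $R$ spanned by the elements $b_u=u-1$. Put $I^0=R$, $M=N|U|$ and
$$J=\sum_{j=1}^{M}\varpi^jI^{M-j}.$$
We claim that $I^M\subseteq J$. By (2), we have
$$b_ub_{u'}-b_{u'}b_u=u'u\big((\xi-1)y^k+(1+b_y)^k-1\big)\in\varpi^2R+\ell I+I^3.$$
Modulo $J+I^{M+1}$, we may therefore reorder the factors in any product of $M$ elements $b_u$. Some $b_u$ occurs at least $N$ times in such a product. By (1) and the Cayley--Hamilton theorem, $b_u^N\in\sum_{j=1}^N\varpi^jI^{N-j}$. Hence $I^M\subseteq J+I^{M+1}$, and by iteration $I^M\subseteq J+I^{M+i}$ for all $i$. The augmentation ideal of $\F_\ell[U]$ is nilpotent, so $I^i\subseteq\ell R$ for large $i$. Thus $I^M\subseteq J+\ell I^M$, and the claim follows from Nakayama's lemma for the finitely generated $\OO$-module $(I^M+J)/J$.

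By the claim, the finitely generated $\OO$-module $S=\sum_{j=0}^{M-1}\varpi^{-j}I^j$ satisfies $IS\subseteq\varpi S$. We take $L=SL_0$, where $L_0$ is any lattice.
\end{proof}

\subsection{Eigenvalues}\label{eigen}
In \S\ref{eigen} and \S\ref{dets}, the prime $\ell$ is odd and $\rho\colon G\to{\rm GL}(V)$ is irreducible of dimension $N$ and level $n\ge2$. We fix a root of unity $\zeta$ of order $\ell^n$ and put
$$z=\zeta^\ell,\qquad\eta=\ell^{1-n},\qquad\text{so that}\qquad v(z-1)=\frac{\ell\eta}{\ell-1}>\eta.$$
By (U2) and Schur's lemma, $G_{n-1}$ acts on $V$ by scalars. By (U3), the formula
\begin{equation}\label{psi}
\psi_\rho(g)=\rho\big(g^{\ell^{n-1}}\big)
\end{equation}
defines a character of $G$ of order $\ell$. It also follows from (U3) that
\begin{align*}
U&=\{\xi^{-1}\rho(g)\mid g\in G,\ \xi\in\OO,\ \xi^{\ell^{n-1}}=\rho(g^{\ell^{n-1}})\},\\
W&=\{\xi^{-1}\rho(g)\mid g\in G_1,\ \xi\in\OO,\ \xi^{\ell^{n-2}}=\rho(g^{\ell^{n-2}})\}
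\end{align*}
are finite groups, of exponents dividing $\ell^{n-1}$ and $\ell^{n-2}$ respectively. From the definitions, $W=\{u^\ell\mid u\in U\}$, so $W$ is normal in $U$. Moreover, $z\in U\smallsetminus W$ and $\rho(G_1)\subseteq\langle z\rangle W$.

\begin{lemma}\label{two}
Let $\varpi_1$ be a square root of $z-1$, and let $\varpi_2=(z-1)^{\ell-1}$. There are $U$-stable lattices $L_1,L_2$ in $V$ such that $(u-1)L_1\subseteq\varpi_1L_1$ for all $u\in U$, and $(w-1)L_2\subseteq\varpi_2L_2$ for all $w\in W$.
\end{lemma}
\begin{proof}
The eigenvalues of elements of $U$ are powers of $z$. A commutator in $U$ lies in $\rho(G_1)$, so it has the form $z^ju^\ell$. Lemma \ref{lattice} gives $L_1$.

Next, $v(\varpi_2)=\ell^{2-n}\le1$. The eigenvalues of elements of $W$ are powers of $z^\ell$, and $v(z^\ell-1)>\ell^{2-n}$. By (U2), a commutator in $W$ lies in $\rho(G_3)$, so it has the form $z^{j\ell^2}w^{\ell^2}$ with $w\in W$. Here $v(z^{\ell^2}-1)>\ell^{3-n}>2v(\varpi_2)$. Lemma \ref{lattice} gives a lattice $L$ for $W$ and $\varpi_2$. Since $W$ is normal in $U$, we can take $L_2=\sum_{u\in U}uL$.
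\end{proof}

We now work in the abstract group ring $\OO[U]$, which is a local ring acting on $V$. Its basis elements are written $[u]$, to distinguish $[z]$ from the scalar $z$. Let $\varepsilon\colon\OO[U]\to\OO$ be the augmentation and let $\II$ be its kernel.

\begin{lemma}\label{scalar}
If $F\in\II$, then every eigenvalue of $F$ on $V$ has valuation at least $\eta$. If $F\in\II^2+\mm\II$, then every eigenvalue has valuation larger than $\eta$.
\end{lemma}
\begin{proof}
The group $P=U/W$ has exponent $\ell$, and its commutators lie in the central subgroup of order $\ell$ generated by the image $\bar z$ of $z$. Let $B=(\OO/\ell\OO)[P]$, let $\tau=\bar z-1\in B$, and let $\bar F=\sum_{u\in P}c_uu$ be the image of $F$ in $B$. Then $\tau$ is central, $\tau^\ell=0$, and $B/\tau B$ is commutative. The operator ${\rm ad}(\bar F)$ thus maps $\tau^jB$ into $\tau^{j+1}B$. As $B$ has characteristic $\ell$, we get ${\rm ad}(\bar F^\ell)={\rm ad}(\bar F)^\ell=0$. So $\bar F^\ell$ is a linear combination of conjugacy class sums.

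By Brauer's classical congruence for $\ell$-th powers,
$$\bar F^\ell\equiv\sum_uc_u^\ell u^\ell=\Big(\sum_uc_u\Big)^\ell=0$$
modulo the span of the elements $uu'-u'u$. A central element of $P$ has coefficient $0$ in $uu'-u'u$, because $uu'$ and $u'u$ are conjugate. Hence only non-central classes occur in $\bar F^\ell$. Such a class is a coset $u\langle\bar z\rangle$, and its sum is $u\tau^{\ell-1}$.

It follows that $F^\ell$ lies in the ideal of $\OO[U]$ generated by $\ell$, by $([z]-1)^{\ell-1}$, and by the $[w]-1$ with $w\in W$. Therefore $F^\ell L_2\subseteq\varpi_2L_2$. Since $v(\varpi_2)=\ell\eta$, the first assertion follows.

For the second, write $F=F_2+cF_1$ with $F_2\in\II^2$, $F_1\in\II$ and $c\in\mm$. For $1\le j\le N$, let $e_j(x)$ be the $j$-th elementary symmetric function of the eigenvalues of $F_2+xF_1$. It is a polynomial in $x$. By the first assertion and (\ref{gauss}), its coefficients have valuation at least $j\eta$. As $F_2L_1\subseteq(z-1)L_1$, we also have $v(e_j(0))>j\eta$. Hence $v(e_j(c))>j\eta$ for all $j$, and all eigenvalues of $F$ have valuation larger than $\eta$.
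\end{proof}

\subsection{Determinants}\label{dets}
For $A\in M_r(\OO[U])$, let $\Det A$ be the determinant of $A$ acting on $V^r$. Suppose that
$$A=\begin{pmatrix}a&b\\c&M\end{pmatrix},$$
where $M$ has size $r-1$ and $\det\varepsilon(M)$ is a unit. Then $M$ is invertible over the local ring $\OO[U]$, and the Schur complement $F=a-bM^{-1}c$ satisfies
\begin{equation}\label{schur}
v(\det\varepsilon(A))=v(\varepsilon(F)),\qquad v(\Det A)=v(\Det F)=\sum_{i=1}^Nv(\varepsilon(F)+\theta_i),
\end{equation}
where the $\theta_i$ are the eigenvalues of $F-\varepsilon(F)\in\II$. When $r=1$, we take $F=A$.

\begin{lemma}\label{lower}
Every $A\in M_r(\OO[U])$ satisfies $v(\Det A)\ge N\min\{\eta,v(\det\varepsilon(A))\}$.
\end{lemma}
\begin{proof}
If some minor of $\varepsilon(A)$ of size $r-1$ is a unit, we permute rows and columns and apply (\ref{schur}) and Lemma \ref{scalar}. In general, after multiplying $A$ on both sides by elements of ${\rm GL}_r(\OO)$, we may assume that $\varepsilon(A)$ is diagonal. Let $E$ be the matrix with ones just above the diagonal and zeros elsewhere. Then $\varepsilon(A)+xE$ has the same determinant as $\varepsilon(A)$, and one of its minors of size $r-1$ is $x^{r-1}$. So the desired bound holds for $\Det(A+xE)$ whenever $v(x)=0$. By (\ref{gauss}), it holds for the constant term $\Det A$ of this polynomial.
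\end{proof}

\begin{lemma}\label{equal}
Let $A\in M_r(\OO[U])$. Assume that $A^*\equiv A$ modulo $\mm$, that the row sums of $\varepsilon(A)$ lie in $\mm$, and that $v(\det\varepsilon(A))\le\eta$. Then $v(\Det A)=N\,v(\det\varepsilon(A))$.
\end{lemma}
\begin{proof}
The reduction of $\varepsilon(A)$ modulo $\mm$ is symmetric and kills the all-ones vector. Suppose first that it has rank $r-1$. Its adjugate is then a non-zero multiple of the all-ones matrix, so (\ref{schur}) applies, and $F^*\equiv F$ modulo $\mm$. Put $F_0=F-\varepsilon(F)$. Then $F_0-F_0^*\in\mm\II$. We also have $F_0+F_0^*\in\II^2$, because
$$([u]-1)+([u^{-1}]-1)=-([u]-1)([u^{-1}]-1).$$
Since $\ell$ is odd, $F_0\in\II^2+\mm\II$. Lemma \ref{scalar} gives $v(\theta_i)>\eta\ge v(\varepsilon(F))$, and we conclude by (\ref{schur}).

Suppose now that the rank is at most $r-2$. We no longer need the symmetry, so we may assume that $\varepsilon(A)=\diag(d_1,\ldots,d_r)$ with $v(d_1)\ge\ldots\ge v(d_r)$ and $v(d_2)>0$. Define
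$$A(x)=A-\varepsilon(A)+\diag(d_1x^{-1},d_2x,d_3,\ldots,d_r),\qquad
\Psi(x)=\frac{\Det A(x)}{(d_1\cdots d_r)^N}=\sum_jc_jx^j.$$
By Lemma \ref{lower}, $\Psi(x)\in\OO$ whenever $-v(d_2)\le v(x)\le v(d_1)$. Applying (\ref{gauss}) at the two endpoints, we get $v(c_j)\ge jv(d_2)$ and $v(c_j)\ge-jv(d_1)$ for all $j$. Consequently,
$$\Psi(x)\equiv c_0\pmod\mm\qquad\text{whenever }-v(d_2)<v(x)<v(d_1).$$
This range contains $1$ and a square root $x_0$ of $d_1/d_2$. The diagonal entries of $\varepsilon(A(x_0))$ have valuation at most $v(d_1d_2)/2\le\eta/2<v(\varpi_1)$. By Lemma \ref{two}, the matrix $\varepsilon(A(x_0))^{-1}A(x_0)$ therefore preserves $L_1^r$ and acts on it as the identity modulo $\mm$. Hence $\Psi(1)\equiv\Psi(x_0)\equiv1$ modulo $\mm$.
\end{proof}

\section{Growth in uniform $\ell$-towers}
\subsection{A formula valid at every layer}\label{main_1}
Let $\ell$ be odd, and fix a $G$-tower over $X$. For a character $\psi$ of $G$ of order $\ell$, let $Y_\psi=X_{\ker\psi}$; this is a cyclic cover of $X$ of degree $\ell$. We use the notation (\ref{psi}) in level one as well, where $\psi_\rho=\rho$.

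\begin{proposition}\label{Lvalue}
Let $\rho$ be irreducible of level $n\ge1$, and let $\psi=\psi_\rho$. Then
$$v(h_X(1,\rho))\ge\dim\rho\cdot\frac{\min\{m(Y_\psi),\ell-1\}}{\varphi(\ell^n)},$$
with equality if $m(Y_\psi)\le\ell-1$.
\end{proposition}
\begin{proof}
Let $\zeta$ have order $\ell^n$, and define integers $a(g)$ by $\psi(g)=\zeta^{\ell^{n-1}a(g)}$ and $|a(g)|<\ell/2$. Note that $a(g^{-1})=-a(g)$. Write $\Delta=\sum_g\Delta_gg$ with $\Delta_g\in M_r(\Z)$, and put
\begin{equation}\label{D}
D(x)=\det\Big(\sum_g\Delta_gx^{a(g)}\Big)\in\Z[x,x^{-1}].
\end{equation}
Let $T^{e_1},\ldots,T^{e_r}$, with $0\le e_i\le\infty$, be the elementary divisors of $\sum_g\Delta_g(1+T)^{a(g)}$ over $\F_\ell[[T]]$. The reduction of $D(1+T)$ modulo $\ell$ vanishes to order $e=\sum e_i$. Since $\F_\ell[G/\ker\psi]\simeq\F_\ell[T]/(T^\ell)$, we have $m(Y_\psi)=\sum\min\{e_i,\ell\}$. Hence
\begin{equation}\label{order}
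\min\{e,\ell\}=\min\{m(Y_\psi),\ell\}.
\end{equation}
The series $D(1+T)$ has no constant term, and its coefficients in degrees less than $e$ are divisible by $\ell$. At $T=\zeta-1$, the terms of degree less than $e$ thus have valuation larger than $1$. Therefore
$$v(D(\zeta))\ge\frac{\min\{m(Y_\psi),\ell-1\}}{\varphi(\ell^n)},$$
with equality if $m(Y_\psi)\le\ell-1$. The right-hand side is at most $\ell^{1-n}$.

If $n=1$, then $h_X(1,\rho)=D(\zeta)$ and we are done. If $n\ge2$, we use the group $U$ of \S\ref{eigen} and the matrix
$$A=\sum_g\Delta_g\,\zeta^{a(g)}\,[\zeta^{-a(g)}\rho(g)]\in M_r(\OO[U]).$$
It satisfies $\Det A=h_X(1,\rho)$ and $\det\varepsilon(A)=D(\zeta)$. Modulo $\mm$, we have $A^*\equiv A$, and $\varepsilon(A)$ is the Laplacian of $X$. Lemmas \ref{lower} and \ref{equal} complete the proof.
\end{proof}

We come to our main result.

\begin{theorem}\label{main}
Let $\ell$ be an odd prime, and let
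$$X=X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\ldots\longleftarrow X_n\longleftarrow\ldots$$
be a uniform $\ell$-tower of dimension $d$. Put
$$\lambda=\sum_Y\min\{m(Y),\ell-1\},$$
where $Y$ runs over the $(\ell^d-1)/(\ell-1)$ intermediate covers of $X_1/X$ of degree $\ell$ over $X$. Then
\begin{equation}\label{formula}
\ord_\ell(\kappa_n)\ge\ord_\ell(\kappa_0)+\lambda\,s_d(n)-dn
\end{equation}
for all $n\ge0$. If $m(Y)\le\ell-1$ for each such $Y$, then (\ref{formula}) is an equality for all $n\ge0$.
\end{theorem}
\begin{proof}
Let $n\ge1$, and let $\psi$ be a character of $G$ of order $\ell$. By (U3), the representations $\rho$ of level $n$ with $\psi_\rho=\psi$ are the irreducible representations of $G/G_n$ on which the central subgroup $G_{n-1}/G_n$ acts by one prescribed non-trivial character. By (\ref{count}), the squares of their dimensions add up to $\ell^{d(n-1)}$. Each $Y$ equals $Y_\psi$ for exactly $\ell-1$ characters $\psi$. By Proposition \ref{Lvalue}, the right-hand side of (\ref{increment}) is at least
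$$\frac{(\ell-1)\,\ell^{d(n-1)}}{\varphi(\ell^n)}\,\lambda=\lambda\,\ell^{(d-1)(n-1)},$$
with equality under the stated hypothesis. Summing over the layers gives the theorem.
\end{proof}

\begin{corollary}\label{large}
Assume either that $\ell>\prod_{w\in V_X}2\val_X(w)$, or that $\ell$ is odd and $X=B_t$ with $t<\ell$. Then every uniform $\ell$-tower of dimension $d$ over $X$ satisfies
$$\ord_\ell(\kappa_n)=\ord_\ell(\kappa_0)+\lambda\,s_d(n)-dn$$
for all $n\ge0$, where $\lambda=\sum_Ym(Y)=\ord_\ell(\kappa_1/\kappa_0)+d$.
\end{corollary}
\begin{proof}
In both cases $\ell$ is odd. Let $\psi$ have order $\ell$, and let $D$ be as in (\ref{D}). By (\ref{order}), we have $m(Y_\psi)\le\ell-1$ if and only if $D$ is non-zero in $\F_\ell[x]/(x^\ell-1)$. It is thus enough to show that $\ell$ does not divide the constant coefficient $c_0$ of $D$ in $\Z[x]/(x^\ell-1)$.

If $X=B_t$, then $c_0$ is twice the number of loops whose voltage is not in $\ker\psi$. This number is at most $t$, and it is positive because $Y_\psi$ is connected. So $\ell\nmid c_0$ when $t<\ell$.

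In general, $c_0$ is the average of $D(\xi)$ over the complex $\ell$-th roots of unity $\xi$. Each $D(\xi)$ is the determinant of a hermitian block of the Laplacian of $Y_\psi$. We have $D(1)=0$, and for $\xi\ne1$ the block is positive definite with diagonal entries at most $2\val_X(w)$. Hadamard's inequality gives $0<c_0\le\prod_w2\val_X(w)$, so again $\ell\nmid c_0$.

The second expression for $\lambda$ is the case $n=1$ of the formula.
\end{proof}

The condition $t<\ell$ is sharp. If $G=\Z_\ell$ and all the loops of $B_\ell$ have voltage $1$, then $X_n$ is a cycle of length $\ell^n$ with $\ell$-fold edges, and $\ord_\ell(\kappa_n)=\ell^n+n-1$.

The next corollary extends, for odd $\ell$, the lower bound $\ord_\ell(\kappa_n)\ge n$ of \cite[\S5.1]{Va}.

\begin{corollary}
If $\ell$ is odd, then every uniform $\ell$-tower of dimension $d$ satisfies
$$\ord_\ell(\kappa_n/\kappa_0)\ge2\,\frac{\ell^d-1}{\ell-1}\,s_d(n)-dn.$$
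\end{corollary}
\begin{proof}
Since $D(1)=0$ and $D(x)=D(x^{-1})$, we have $D'(1)=0$. By (\ref{order}), $m(Y)\ge2$ for all $Y$.
\end{proof}

\subsection{Arbitrary primes}\label{main_2}
When the hypothesis of Theorem \ref{main} fails, one can use a higher layer instead of $X_1$. Here $\ell$ is any prime, possibly $2$. Fix a $G$-tower over $X$, and write $\Delta=\ell^cA$ with $c\ge0$ and $A\in M_r(\Z[G])$.

For $m\ge1$, let $\mathcal{K}_m$ be the set of subgroups $K$ with $G_{2m}\subseteq K\subseteq G_m$ and $G_m/K$ cyclic of order $\ell^m$. For $K\in\mathcal{K}_m$, let $C_K$ be the cokernel of $A$ on $\F_\ell[G/K]^r$. If $c=0$, this is $\Pic(X_K)/\ell\Pic(X_K)$. Right translation makes $C_K$ a module over $\F_\ell[G_m/K]\simeq\F_\ell[T]/(T^{\ell^m})$.

\begin{theorem}\label{general}
Assume that, for some $m\ge1$, no $C_K$ with $K\in\mathcal{K}_m$ has a non-zero free direct summand over $\F_\ell[G_m/K]$. Put
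$$\mu=rc,\qquad\lambda=\ell^{-(d-1)(2m-1)}\sum_{K\in\mathcal{K}_m}\dim_{\F_\ell}C_K.$$
Then there is a constant $\nu$ such that
$$\ord_\ell(\kappa_n)=\mu\ell^{dn}+\lambda\,s_d(n)-dn+\nu$$
for all $n\ge2m$.
\end{theorem}
\begin{proof}
Let $n=2m+e$ with $e\ge1$. The regular representation of $G/G_n$ is induced from that of $G_m/G_n$. Removing the $G_{n-1}$-invariants, we obtain
\begin{equation}\label{induced}
\bigoplus_{\rho\text{ of level }n}\rho^{\oplus\dim\rho}\simeq\bigoplus_\sigma\big(\Ind_{G_m}^G\sigma\big)^{\oplus\dim\sigma},
\end{equation}
where $\sigma$ runs over the irreducible representations of $G_m/G_n$ that are non-trivial on $G_{n-1}$.

Fix such a $\sigma$. By (U2), $G_{n-m}/G_n$ is central in $G_m/G_n$. By (U5), $\psi(g)=\sigma(g^{\ell^e})$ is a character of $G_m/G_{2m}$ of order $\ell^m$. Let $K\in\mathcal{K}_m$ be its kernel. Choose $\zeta$ of order $\ell^{n-m}$ and integers $a(g)$ with $\psi(g)=\zeta^{\ell^ea(g)}$. Put $\varpi=\zeta^{\ell^m}-1$, so that $v(\varpi)=\ell^mv(\zeta-1)\le1$.

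The group
$$U'=\{\xi^{-1}\sigma(g)\mid g\in G_m,\ \xi\in\OO,\ \xi^{\ell^e}=\psi(g)\}$$
has exponent dividing $\ell^e$, so the eigenvalues of its elements lie in $1+\varpi\OO$. A commutator in $U'$ lies in $\sigma(G_{2m+1})$, so it has the form $(\zeta^ju)^{\ell^{m+1}}$ with $u\in U'$. Moreover, $v(\zeta^{\ell^{m+1}}-1)\ge\ell v(\varpi)\ge2v(\varpi)$. By Lemma \ref{lattice}, there is a $G_m$-stable lattice $L$ for $\sigma$ such that each $g\in G_m$ acts on $L/\varpi L$ as the scalar $\zeta^{a(g)}$. The induced lattice $L'$ then satisfies
$$L'/\varpi L'\simeq\big(\F_\ell[G/K]\otimes_{\F_\ell[G_m/K]}\OO/\varpi\OO\big)^{\oplus\dim\sigma},$$
where a suitable generator $1+T$ of $G_m/K$ is sent to $\zeta$.

By hypothesis, $C_K\simeq\bigoplus_i\F_\ell[T]/(T^{e_i})$ with all $e_i<\ell^m$. The cokernel of $A$ on $(L'/\varpi L')^r$ is thus a sum of $\dim\sigma$ copies of $\bigoplus_i\OO/(\zeta-1)^{e_i}\OO$. Each $(\zeta-1)^{e_i}$ has smaller valuation than $\varpi$. By the Smith normal form, the cokernel of $A$ on $(L')^r$ is the same module. Hence
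$$v\big(\det(\Ind_{G_m}^G\sigma)(A)\big)=\frac{\dim\sigma\cdot\dim C_K}{\varphi(\ell^{n-m})}.$$

Each $K$ is the kernel of $\varphi(\ell^m)$ characters $\psi$. By (\ref{count}), the $\sigma$ giving one $\psi$ satisfy $\sum(\dim\sigma)^2=[G_m:G_{n-m}]=\ell^{de}$. In view of (\ref{induced}), the right-hand side of (\ref{increment}) equals
$$rc\,(\ell^{dn}-\ell^{d(n-1)})+\ell^{(d-1)e}\sum_K\dim C_K=\mu(\ell^{dn}-\ell^{d(n-1)})+\lambda\ell^{(d-1)(n-1)}.$$
We conclude by summing over the layers above $2m$.
\end{proof}

A non-zero $f\in\F_\ell[[G]]$ lies in $\fa^k\smallsetminus\fa^{k+1}$ for a unique $k$. By (U4), its class in $\fa^k/\fa^{k+1}$ is a form of degree $k$ in $d$ variables, which we call the leading form of $f$. Changing the generators $g_i$ changes it by an invertible linear substitution.

\begin{corollary}\label{aniso}
Consider a $G$-tower over a bouquet, and write $\Delta=\ell^\mu f$ with $f\in\Z[G]$ not divisible by $\ell$. Assume that the leading form $\Phi$ of $f$ modulo $\ell$ has no non-trivial zero in $\F_\ell^d$, and let $k=\deg\Phi$. Then there is a constant $\nu$ such that
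$$\ord_\ell(\kappa_n)=\mu\ell^{dn}+k\,\frac{\ell^d-1}{\ell-1}\,s_d(n)-dn+\nu$$
for all $n\ge2m$, where $m\ge1$ is any integer with $\ell^m\ge k+d$.
\end{corollary}
\begin{proof}
Put $q=\ell^m$ and let $K\in\mathcal{K}_m$. The image of $K$ in $G_m/G_{m+1}$ is a hyperplane. By (U3), we can choose the generators in (U4) so that $g_1^q,\ldots,g_{d-1}^q\in K$ and $g_d^q$ generates $G_m/K$.

Filter $M=\F_\ell[G/K]$ by the submodules $\fa^jM$. Its generator $K$ is killed by $(g_i-1)^q$ for $i<d$, and by $(g_d-1)^{q^2}$. Hence ${\rm gr}\,M$ is a quotient of $B/(T_d^{q^2})$, where
$$B=\F_\ell[T_1,\ldots,T_d]/(T_1^q,\ldots,T_{d-1}^q).$$
Both have dimension $q^{d+1}$, so ${\rm gr}\,M=B/(T_d^{q^2})$. The coefficient of $T_d^k$ in $\Phi$ is non-zero by hypothesis. So $\Phi$ is not a zero divisor in $B$, and $B/\Phi B$ has dimension $kq^{d-1}$ and vanishes in all degrees $j\ge j_0=k+(d-1)(q-1)$. Note that $j_0\le q(q-1)$.

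For $j\ge j_0$, we get $\fa^jM\subseteq fM+\fa^{j+1}M$, and therefore $\fa^{j_0}M\subseteq fM$. Multiplication by $\Phi$ is injective on ${\rm gr}\,M$ in degrees less than $q^2-k$. These two facts give ${\rm gr}(fM)=\Phi\,{\rm gr}\,M$, so $\dim C_K=kq^{d-1}$. The image of right multiplication by $(g_d^q-1)^{q-1}$ on $M$ lies in $\fa^{q(q-1)}M\subseteq fM$, so $C_K$ has no non-zero free summand. Theorem \ref{general} now applies, and the value of $\lambda$ follows from
$$|\mathcal{K}_m|=\ell^{(d-1)(m-1)}\,\frac{\ell^d-1}{\ell-1}.\qedhere$$
\end{proof}

When $d=1$, the hypothesis on $\Phi$ is automatic and the formula reads $\mu\ell^n+(k-1)n+\nu$. This recovers Theorem \ref{vallieres}.

For every $\ell$ and every $G$, there are towers to which Corollary \ref{aniso} applies. Take $\beta\in\F_\ell[G]$ whose leading form is the norm form of $\F_{\ell^d}/\F_\ell$. Since $G$ has no element of order two, $\beta^*\beta$ is a sum of elements $2-g-g^{-1}$. Use these $g$ as voltages, and add $\ell$ loops for each generator of $G$ to ensure connectedness.

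\subsection{A family of towers with no polynomial formula}\label{main_3}
Let $\ell$ be odd, and let $G=\Z_\ell\rtimes\Z_\ell$ be the pro-$\ell$ group with generators $x,y$ and relation $yxy^{-1}=x^{1+\ell}$. It is uniform of dimension $2$, and $G/G_n=(\Z/\ell^n\Z)\rtimes(\Z/\ell^n\Z)$. We shall construct $G$-towers depending on a parameter $c\in\Z_\ell$, whose growth is governed by the sets
$$\Lambda_m=\{(i,j)\in\Z^2\mid i+cj\equiv0\bmod\ell^m\}.$$
Let $\Lambda_m^+$ be the set of non-zero points of $\Lambda_m$ with $i,j\ge0$. We call $4i+j$ the weight of $(i,j)$, and we let $M_m$ be the least weight of a point of $\Lambda_m^+$.

\begin{lemma}\label{dioph}
For almost every $c\in\Z_\ell$ with respect to Haar measure, $M_m=\ell^{(1/2+o(1))m}$, and for large $m$ only one point of $\Lambda_m^+$ has weight at most $M_m+\ell^{m/5}$.
\end{lemma}
\begin{proof}
Put $q=\ell^m$. If $\ell^e$ exactly divides $\gcd(i,j)$, then the set of $c$ for which $(i,j)\in\Lambda_m$ has measure at most $\ell^e/q$. For $a\ge b\ge1$, the region $|i|\le a$, $|4i+j|\le b$ contains at most $8ab/\ell^e$ non-zero points of $\ell^e\Z^2$, and none if $\ell^e>a$. So the set of $c$ for which this region contains a non-zero point of $\Lambda_m$ has measure at most $8ab(1+\log_\ell a)/q$.

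Fix $0<\epsilon<1/10$, and consider the two regions given by
$$(a,b)=(q^{1/2-\epsilon},q^{1/2-\epsilon})\qquad\text{and}\qquad(a,b)=(q^{3/5},q^{1/5}).$$
By the Borel--Cantelli lemma, for almost every $c$, neither contains a non-zero point of $\Lambda_m$ once $m$ is large.

The first region shows that $M_m>q^{1/2-\epsilon}$ and that the first minimum of $\Lambda_m$ is $\gg q^{1/2-\epsilon}$. Since $\Lambda_m$ has covolume $q$, its second minimum is $O(q^{1/2+\epsilon})$ by Minkowski's second theorem. Every disc in $\mathbb{R}^2$ whose radius is the second minimum meets $\Lambda_m$, so $M_m=O(q^{1/2+\epsilon})$. For large $m$, the difference of two points of $\Lambda_m^+$ of weight at most $M_m+q^{1/5}$ therefore lies in the second region, and so it is zero. We finish by letting $\epsilon$ tend to $0$ along a sequence.
\end{proof}

\begin{theorem}\label{counter}
Let $\ell$ be an odd prime. There are a multigraph $X$ with two vertices and a family of $G$-towers over $X$, indexed by $c\in\Z_\ell$, such that
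$$\ord_\ell(\kappa_n)=\ell^{(3/2+o(1))n}$$
for almost every $c$. For these $c$, no polynomial $P$ with real coefficients satisfies $\ord_\ell(\kappa_n)=P(\ell^n,n)$ for all large $n$.
\end{theorem}
\begin{proof}
Put $(n_1,n_2,n_3,n_4)=(\ell^4,\ell,1,-1)$ and $(g_1,g_2,g_3,g_4)=(x,x^c,y,1)$. For $i<j$, let $g_{ij}=g_i^{-1}g_j$ and $n_{ij}=n_in_j$. In $\Z[G]$, define
\begin{align*}
f&=\sum_in_ig_i=y-(1-\ell^4x-\ell x^c),\\
F&=f^*f=\sum_in_i^2+\sum_{i<j}n_{ij}(g_{ij}+g_{ij}^{-1}),\\
H&=(2-x-x^{-1})+(2-y-y^{-1})+\ell\sum_{i<j}|n_{ij}|(2-g_{ij}-g_{ij}^{-1}).
\end{align*}
At each of the two vertices of $X$, we place one loop with voltage $x$, one with voltage $y$, and $\ell|n_{ij}|-n_{ij}$ loops with voltage $g_{ij}$. From the first vertex to the second, we draw one edge with each of the four voltages $x^{\pm1},y^{\pm1}$, then $\ell|n_{ij}|+n_{ij}$ edges with each of the voltages $g_{ij}^{\pm1}$, and finally
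$$\sum_in_i^2-4-2\ell\sum_{i<j}|n_{ij}|=\ell^8-2\ell^6-4\ell^5-3\ell^2-2\ell-2>0$$
edges with trivial voltage. All the $X_n$ are connected, and
$$\Delta=\begin{pmatrix}H+F&H-F\\H-F&H+F\end{pmatrix}$$
is conjugate to $\diag(2H,2F)$ by a rational matrix.

The element $H$ is the Laplacian of a $G$-tower over a bouquet. Modulo $\ell$, it agrees with the Laplacian of the tower over $B_2$ with voltages $x,y$. The numbers $m(Y)$ depend only on the Laplacian modulo $\ell$, so by the proof of Corollary \ref{large} the equality case of Theorem \ref{main} applies to $H$. Thus $H$ contributes $O(\ell^n)$ to the valuation of (\ref{product}). Let $D_n$ be the determinant of $f$ on the regular representation of $G/G_n$. It is non-zero because $n_1>|n_2|+|n_3|+|n_4|$. Since $f^*$ acts as the transpose of $f$, we obtain
\begin{equation}\label{reduce}
\ord_\ell(\kappa_n)=2v(D_n)+O(\ell^n).
\end{equation}

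The regular representation of $G/G_n$ is the sum, over all $\xi$ with $\xi^{\ell^n}=1$, of the representations induced from the characters $x\mapsto\xi$ of $\langle x\rangle$. On each of them, $x$ is diagonal and $y$ permutes the basis cyclically. The determinant of $f$ is therefore $\pm(\Pi_\xi-1)$, where
$$\Pi_\xi=\prod_{k=0}^{\ell^n-1}\big(1-\ell^4\xi^{(1+\ell)^k}-\ell\xi^{c(1+\ell)^k}\big)\in1+\ell\OO.$$
As $\ell$ is odd, $v(\Pi_\xi-1)=v(\log\Pi_\xi)$. If $\omega^{\ell^n}=1$, then $\sum_k\omega^{(1+\ell)^k}$ equals $\ell^n\omega$ when $\omega^\ell=1$. Otherwise it vanishes, since its terms run evenly through the coset $\omega\langle\omega^\ell\rangle$. Let $\ell^m$ be the order of $\xi^\ell$. Expanding the logarithm, we find that $\log\Pi_\xi=-\ell^nS(\xi)$, where
$$S(\xi)=\sum_{(i,j)\in\Lambda_m^+}\frac{1}{i+j}\binom{i+j}{i}\ell^{4i+j}\xi^{i+cj}.$$
This number does not depend on $n$, and it is non-zero since $D_n\ne0$.

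A term of $S(\xi)$ of weight $w$ has valuation between $w-\log_\ell w$ and $w+\log_\ell w$. Let $c$ be as in Lemma \ref{dioph}. For large $m$, the term of weight $M_m$ then has strictly smaller valuation than all the others, so $v(S(\xi))=M_m+O(m)$. For $m\ge1$, there are $\varphi(\ell^{m+1})$ roots of unity $\xi$ with $\xi^\ell$ of order $\ell^m$. Hence
$$v(D_n)=n\ell^n+\sum_{\xi^{\ell^n}=1}v(S(\xi))=\sum_{m=1}^{n-1}\varphi(\ell^{m+1})M_m+O(n\ell^n)=\ell^{(3/2+o(1))n}.$$
With (\ref{reduce}), this proves the first assertion. The second follows because a non-zero polynomial in $\ell^n$ and $n$ is asymptotic to $Cn^i\ell^{jn}$ for some $C\ne0$ and some integers $i,j$.
\end{proof}

\subsection{Examples}\label{examples}
Let $X=B_t$, where $\ell$ is odd and $t<\ell$. Suppose that the cover $Y$ is given by the voltages $a_1,\ldots,a_t\in\F_\ell$. Substituting a truncated exponential for $x$ in (\ref{D}) shows that $m(Y)$ is the least even $j\ge2$ with $a_1^j+\ldots+a_t^j\ne0$. When $t=d$, the covers $Y$ correspond to the points of $\mathbb{P}^{d-1}(\F_\ell)$, and $\lambda$ can be found by counting points.

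\begin{enumerate}
\item Let $\ell=3$, let $G$ be the group of \S\ref{main_3}, and give the loops of $B_2$ the voltages $x,y$. All four covers $Y$ have $m(Y)=2$, so $\lambda=8$ and
$$\ord_3(\kappa_n)=4\cdot3^n-2n-4$$
for all $n\ge0$. The second layer can be checked by hand. There are $18$ characters of level $2$, each with $v(h_X(1,\rho))=1/3$. There are also six representations of dimension $3$, of which two have $h_X(1,\rho)=39$ and four have $h_X(1,\rho)=42$. The right-hand side of (\ref{increment}) is thus $6+18=24=3\lambda$, as predicted.

\item Let $\ell\ge5$, let $G$ be the kernel of ${\rm SL}_2(\Z_\ell)\to{\rm SL}_2(\F_\ell)$, and take as voltages on $B_3$ any three topological generators of $G$. Of the $\ell^2+\ell+1$ points of $\mathbb{P}^2(\F_\ell)$, exactly $\ell+1$ satisfy $\sum a_i^2=0$. At a point where $\sum a_i^4=0$ as well, the $a_i^2$ are the three cube roots of a non-zero element of $\F_\ell$, and $\sum a_i^6\ne0$. There are eight such points if $\ell\equiv1\pmod3$, and none otherwise. Hence, for all $n\ge0$,
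$$\ord_\ell(\kappa_n)=\lambda\,\frac{\ell^{2n}-1}{\ell^2-1}-3n,\qquad
\lambda=\begin{cases}2\ell^2+4\ell+20,&\text{if }\ell\equiv1\pmod3;\\2\ell^2+4\ell+4,&\text{if }\ell\equiv2\pmod3.\end{cases}$$
For $\ell=5$, the sequence $\ord_5(\kappa_n)$ begins with $0$, $71$, $1918$, $48165$.
\end{enumerate}

\end{document}
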